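# Convergence of Nonnegative Solutions of Reaction-Diffusion Equations on the Line without Compact Support

Claude

*Autonomous unpublished manuscript*

## Abstract

We study bounded solutions of $u_t=u_{xx}+f(u)$ on the real line, where $f(0)=0$ and the initial datum is nonnegative and tends to zero at infinity. Matano and Poláčik proved that such a solution approaches a set of steady states, and that it converges to a single one for generic $f$. We first prove convergence for every real analytic $f$, and more generally whenever the relevant zeros of $f$ have finite order. The zeros may be degenerate, the potential may have several wells of equal depth, and no rate of decay is required of the datum. Second, we show that when $f'(0)<0$ no condition on the other zeros is needed. In both cases the limit is a constant or a ground state, and if it is a ground state, the maximum point of the solution travels a finite total distance. The proof shows that a band of values of $u$ blocks the oscillations coming from infinity.

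## 1 Introduction

Zelenyak [18] and Matano [9] proved that bounded solutions of a scalar autonomous parabolic equation on a bounded interval converge to a steady state. Much work has since gone into finding what remains of this theorem for the Cauchy problem

$$u_t=u_{xx}+f(u),\qquad x\in\mathbb R,\ t>0, \tag{1a}$$
$$u(x,0)=u_0(x), \tag{1b}$$

where convergence is understood to be locally uniform; see [15] for a survey. Some restriction on the data is necessary, even for the heat equation [4]. In population dynamics and combustion the natural one is

$$f(0)=0,\qquad u_0\in C(\mathbb R),\qquad u_0\ge0,\qquad \lim_{|x|\to\infty}u_0(x)=0. \tag{2}$$

The sign condition matters: without it, limit profiles need not even be stationary [14].

If $u_0$ also has compact support, Du and Matano [5] proved that every bounded solution converges, for any locally Lipschitz $f$. Under (2) alone, Matano and Poláčik [10] proved *quasiconvergence*, which means that every limit profile is a steady state. They obtained convergence under additional conditions on $u_0$ in [10], and under explicit generic conditions on $f\in C^1$ in [11]. Energy and invariant manifold methods give convergence for suitably localized solutions when $f'(0)<0$ [2, 6, 8], and for radial solutions in higher dimensions under nondegeneracy conditions [17]. To our knowledge, these works leave open whether (2) implies convergence, even for all polynomial $f$.

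The difficulty is that the solution could stay close to a ground state whose center drifts back and forth. For compactly supported data this is excluded by the reflection argument of Chen and Matano [3]. The function $u(\lambda+x,t)-u(\lambda-x,t)$ has finitely many zeros, and it loses one each time a critical point of $u$ passes through $\lambda$ (see also [5, 13]). Under (2), however, the tails may supply infinitely many zeros. If $f'(0)>0$, the tails are also amplified and can determine the speeds of the outgoing fronts, so they are not a small perturbation.

We prove convergence for all analytic $f$, and for a considerably larger class. The proof has two parts. First, we integrate the number of zeros over all centers $\lambda$ and compute the net flux of zeros through each level of $u$. If $u_x$ is small enough in a band of levels where $f<0$, the total flux through that band is finite. Second, we prove the required gradient bound. At a degenerate zero of $f$ it is needed with an almost sharp constant, and we obtain it from a time-dependent barrier in the phase plane. Phase plane comparison goes back to Fife and McLeod [7] and is used extensively in [10, 16]. The quantity that we estimate is the one in Modica's gradient bound [12].

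*Outline:* The results are stated in Section 2. Section 3 contains the flux estimate and shows that it implies convergence. Zeros of finite order are treated in Section 4, and the case $f'(0)<0$ in Section 5. Section 6 discusses the scope of the results.

## 2 Main results

### 2.1 Definitions, Notation, and Preliminaries

Throughout, $f\in C^{1,\alpha}_{loc}([0,\infty))$ for some $\alpha\in(0,1)$, and $F(s)=\int_0^sf$. We let $u$ be a bounded solution of (1)–(2) with $u_0\not\equiv0$. Then $u>0$ for $t>0$, and $u$, $u_x$, $u_t$ are of class $C^{2,1}$ there. The functions $u$ and $u_x$ tend to zero as $|x|\to\infty$, locally uniformly in $t>0$. The set $\omega(u)$ of limit points of $u(\cdot,t)$ as $t\to\infty$ is nonempty, compact and connected in $C^2_{loc}(\mathbb R)$.

A *ground state* is a steady state that is even about some point and strictly decreasing to the right of it. Its limit at infinity, which may be positive, is its *level*. A *standing wave* is a bounded strictly monotone steady state.

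**Definition 1** (Record Zeros). A zero $\gamma\ge0$ of $f$ is a *record zero* if $F\le F(\gamma)$ on $[0,\gamma]$. It has *finite order* if there are real numbers $m\ge2$ and $\kappa_\pm\ne0$ such that

$$f'(\gamma\pm z)=(\kappa_\pm+o(1))\,z^{m-2}\qquad\text{as }z\downarrow0. \tag{3}$$

Only the upper sign is required when $\gamma=0$.

For smooth $f$, condition (3) says that some derivative of $f$ is nonzero at $\gamma$. The record zeros form a closed set. If they all have finite order, then each bounded interval contains finitely many of them.

We may change $f$ above $\sup u$, and we do so to arrange that $F(s)\to\infty$ as $s\to\infty$. When all record zeros have finite order, this can be done without creating new ones. Indeed, there is then a point $M>\sup u$ at which either $f(M)>0$ or $F(M)<\max_{[0,M]}F$, and we join $f$ to the constant $1$ on a short interval to the right of $M$.

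We use two known results. The first is due to Angenent [1], and is stated in this form in [13].

**Lemma 1** (Zero Number). *Let $v\not\equiv0$ be a bounded solution of $v_t=v_{xx}+c(x,t)v$ on $\mathbb R\times(t_1,t_2)$, with $c$ bounded. Then the zeros of $v(\cdot,t)$ are isolated. If $v$ does not vanish at the finite endpoints of an open interval, the number of zeros in that interval is nonincreasing in $t$. If at time $t_0$ this number is finite and one of the zeros is multiple, then the number is strictly larger at all earlier times.*

**Lemma 2** (Quasiconvergence [10]). *If $f$ is locally Lipschitz and $u$ is a bounded solution of (1)–(2), then every element of $\omega(u)$ is a steady state.*

The next lemma is a standard consequence (compare [5, 10]).

**Lemma 3** (Limit Profiles). *Let $\varphi\in\omega(u)$, and let $E$ be the constant value of $\frac12\varphi'^2+F(\varphi)$. Then $F\le E$ on $[0,\sup\varphi]$. Moreover, $\varphi$ is a constant, a ground state or a standing wave, and $\varphi(\pm\infty)$ are record zeros.*

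*Proof.* The inequality is clear on $[\inf\varphi,\sup\varphi]$. Suppose that $F(s)>E$ for some $s\in[0,\inf\varphi)$, and take a regular value $E'\in(E,F(s))$ of $F$. The component $(a_1,a_2)$ of $\{F<E'\}$ that contains $[\inf\varphi,\sup\varphi]$ is bounded, and $a_1>0$. Its closure is the range of a periodic steady state $\pi$. The function $u(\cdot,1)-\pi$ is negative near infinity, so by Lemma 1 the number of zeros of $u(\cdot,t)-\pi$ is bounded for $t\ge1$. This is impossible, because $\varphi-\pi$ changes sign infinitely often.

At a local minimum of a nonconstant $\varphi$ we would have $f(\varphi)<0$. The minimum value would then be positive, with $F>E$ just below it. Thus there is no local minimum, and the remaining assertions follow. □

### 2.2 Summary of Results

#### 2.2.1 Zeros of Finite Order

Our main result is the following.

**Theorem 1** (Convergence). *Assume that every record zero of $f$ has finite order. Then every bounded solution of (1)–(2) converges in $C^2_{loc}(\mathbb R)$, as $t\to\infty$, to a constant or to a ground state. In the second case there is $T>0$ such that, for $t\ge T$, the function $u(\cdot,t)$ attains its maximum at a single point $\xi(t)$, and*

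$$\int_T^\infty|\xi'(t)|\,dt<\infty. \tag{4}$$

In particular, convergence holds for every $f$ that is real analytic on $[0,\infty)$ with $f(0)=0$, the case $f\equiv0$ being trivial. The theorem also shows that ground states appear only as thresholds.

**Corollary 1** (Finitely Many Thresholds). *Let $f$ be as in Theorem 1. Consider a totally ordered set of initial data satisfying (2), whose solutions have a common bound. Then all but finitely many of these solutions converge to constants.*

#### 2.2.2 Linearly Stable Rest State

When zero is linearly stable, the other zeros of $f$ may be flat, may accumulate, or may fill intervals.

**Theorem 2** (Convergence for a Stable Rest State). *If $f'(0)<0$, then the conclusions of Theorem 1 hold with no assumption on the positive zeros of $f$.*

#### 2.2.3 Blocking Bands

Both theorems come from the same mechanism.

**Definition 2** (Blocking Band). Let $\gamma\ge0$ and $z_0>0$. The interval $(\gamma,\gamma+z_0]$ is a *blocking band* for $u$ if $\max u(\cdot,t)>\gamma+z_0$ for all $t$, and there are $m\ge2$ and $\kappa,a,\nu>0$ such that:

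(a) $f<0$ on $(\gamma,\gamma+z_0]$, and $f(\gamma+z)\sim-\kappa z^{m-1}$ as $z\downarrow0$;

(b) $\nu(m-2)<1<\nu(m/2+a)$;

(c) for all large $t$,
$$a\,u_x^2\le(u-\gamma)|f(u)|\qquad\text{wherever}\quad t^{-\nu}\le u-\gamma\le z_0. \tag{5}$$

**Theorem 3** (Blocking the Oscillations). *If $(\gamma,\gamma+z_0]$ is a blocking band for $u$, then there are $T,R>0$ such that:*

(i) *the function $N(\lambda)=\#\{t>T:\ u_x(\lambda,t)=0,\ u(\lambda,t)>\gamma+z_0\}$ is integrable on $\mathbb R$;*

(ii) *$x\,u_x(x,t)<0$ whenever $t\ge T$, $|x|\ge R$ and $u(x,t)>\gamma+z_0$.*

## 3 Blocking the Oscillations from Infinity

In this section $(\gamma,\gamma+z_0]$ is a blocking band for $u$.

### 3.1 On the Outermost Level Curves

We call $(x,t)$ a *peak* if $u_x(x,t)=0$ and $u_{xx}(x,t)\le0$. The following lemma is proved in the appendix.

**Lemma 4** (No Peaks in the Band). *For all large $t$ there is no peak with $t^{-\nu}\le u-\gamma\le z_0$.*

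Let $y_0=z_0/2$ and let $T$ be large. For $y\in[0,y_0]$ and $t\ge T$, let $X(y,t)$ and $Y(y,t)$ be the largest and the smallest solution $x$ of

$$u(x,t)=\gamma+z,\qquad\text{where } z=t^{-\nu}+y.$$

These points exist and satisfy $Y<X$. Neither is a strict local minimum, so by Lemma 4 neither is a critical point. Hence $X$ and $Y$ are $C^1$ functions, and the slopes

$$p=-u_x(X,t),\qquad q=u_x(Y,t)$$

are positive. Set

$$D=\frac{X+Y}2,\qquad \eta=p-q,\qquad g=|f(\gamma+z)|-\nu t^{-\nu-1}.$$

Differentiating the defining relation and using (1a), we find

$$X_y=-\frac1p,\qquad Y_y=\frac1q,\qquad X_t=p_y-\frac gp,\qquad Y_t=-q_y+\frac gq .$$

Therefore

$$2D_y=\frac{\eta}{pq},\qquad 2D_t=\eta_y+\frac{g\,\eta}{pq}. \tag{6}$$

We define the *flux* $J=-D_t\operatorname{sgn}D_y$. The next lemma explains the name. For $T'>T$, let

$$N_{T'}(\lambda)=\#\{t\in(T,T'):\ u_x(\lambda,t)=0,\ \ Y(y_0,t)<\lambda<X(y_0,t)\}.$$

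**Lemma 5** (Flux of Zeros). *There is a constant $C_0$ such that, for every $T'>T$ and almost every $y\in(0,y_0)$,*

$$\int_{\mathbb R}N_{T'}(\lambda)\,d\lambda\le C_0+\int_T^{T'}J(y,t)\,dt. \tag{7}$$

*Proof.* We first count the zeros of a single reflection, then bound the initial count, and finally integrate over the center of reflection.

By (6), the set where $D_y=0$ and $D_t\ne0$ is the set where $\eta=0$ and $\eta_y\neq0$. For each $t$ it contains at most countably many $y$. By Fubini's theorem, for almost every $y$ it contains only a null set of times. We fix such a $y$ and omit it from the notation. By Sard's theorem, almost every $\lambda$ then has the following property: the equation $D(t)=\lambda$ has finitely many solutions in $[T,T']$, none is an endpoint, and $D_tD_y\ne0$ at each of them.

*Step 1 (One Reflection):* Fix such a $\lambda$ and define

$$w(x,t)=u(\lambda+x,t)-u(\lambda-x,t),$$
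$$\rho_-(t)=\operatorname{dist}(\lambda,[Y,X]),\qquad \rho_+(t)=\max\{X-\lambda,\ \lambda-Y\}.$$

The function $w$ is odd in $x$ and solves a linear equation as in Lemma 1. Let $Z(\lambda,t)$ be its number of zeros in $(\rho_-,\rho_+)$.

If $D(t)\ne\lambda$, one of the points $\lambda\pm\rho_+$ is an endpoint of $[Y,X]$. The other lies outside this interval, where $u<\gamma+z$. Hence $w(\rho_+,t)\ne0$, and in particular $w\not\equiv0$. For the same reason $w(\rho_-,t)\ne0$ when $\rho_->0$. If $\lambda$ equals $X$ or $Y$ at some time, then $w_x(0,t)\neq0$, so $w$ has no small positive zeros at nearby times.

Thus, near any time at which $D\ne\lambda$, we can apply Lemma 1 on a fixed interval. We use the interval $(\rho_-,\rho_+)$ of that time if $\lambda\notin[Y,X]$, and $(-\rho_+,\rho_+)$ otherwise. It follows that $Z$ is nonincreasing while $D\neq\lambda$. It drops at each time counted by $N_{T'}(\lambda)$, because $x=0$ is then a multiple zero.

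Now suppose that $D(t_*)=\lambda$. Then $\rho_+(t_*)$ is a zero of $w(\cdot,t_*)$, and it is simple because $w_x=q-p\ne0$ there. For nearby times it continues as

$$x(t)=X(\tilde y(t),t)-\lambda=\lambda-Y(\tilde y(t),t),$$

where $D(\tilde y(t),t)=\lambda$ and $\tilde y(t_*)=y$. This zero is counted by $Z$ exactly when $\tilde y(t)>y$. Since $\tilde y'=-D_t/D_y$, it changes $Z$ by $-\operatorname{sgn}(D_tD_y)$. The previous paragraph applies to the other zeros, with $\rho_+$ slightly decreased. As $Z\ge0$, we obtain

$$N_{T'}(\lambda)\le Z(\lambda,T)-\sum_{t\in(T,T'):\,D(t)=\lambda}\operatorname{sgn}(D_tD_y). \tag{8}$$

*Step 2 (The Initial Count):* If $x\in(\rho_-,\rho_+)$, then at least one of the points $\lambda\pm x$ lies in $[Y,X]$. At time $T$ this interval is contained in $[Y(0,T),X(0,T)]$, where $u(\cdot,T)$ has a positive lower bound. So if $w(x,T)=0$, both points lie in a compact interval $A$ that does not depend on $\lambda$ or $y$.

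By Lemma 1 applied to $u_x$, the interval $A$ splits into finitely many intervals on which $u(\cdot,T)$ is strictly monotone. For any two of them, the pairs of points at which $u(\cdot,T)$ takes equal values form an arc, possibly empty, along which both points move monotonically. The midpoint therefore has total variation at most $|A|$ along the arc. Banach's indicatrix theorem gives $\int Z(\lambda,T)\,d\lambda\le C_0$, with $C_0$ independent of $y$.

*Step 3 (Integration):* By the area formula, the integral in $\lambda$ of the last term in (8) is

$$-\int_T^{T'}\operatorname{sgn}(D_tD_y)\,|D_t|\,dt=\int_T^{T'}J\,dt .$$

This proves (7). □

### 3.2 Proof of Theorem 3

*Proof.* (Theorem 3) Choose $0<a_0<a_1<a$ with $\nu(m/2+a_0)>1$. Since $\nu(m-2)<1$ and $z\ge t^{-\nu}$, we have $g=(1-o(1))|f(\gamma+z)|$ as $t\to\infty$, uniformly in $y$. By (5), if $T$ was chosen large enough, then

$$\frac g{pq}\ge\frac{a_1}{y+t^{-\nu}},\qquad |\eta|\le C\,(y+t^{-\nu})^{m/2}.$$

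By (6), $2J=-|\eta|_y-g|\eta|/(pq)$ for almost every $y$. We multiply by $y^{a_0}$ and integrate by parts. The boundary term at $y_0$ is nonpositive, so

$$2\int_0^{y_0}y^{a_0}J\,dy\le\int_0^{y_0}|\eta|\,y^{a_0}\Big(\frac{a_0}y-\frac{a_1}{y+t^{-\nu}}\Big)dy .$$

The integrand on the right is nonpositive for $y\ge a_0t^{-\nu}/(a_1-a_0)$. Consequently

$$\int_0^{y_0}y^{a_0}J(y,t)\,dy\le C\,t^{-\nu(m/2+a_0)},$$

which is integrable in time. Averaging (7) with the weight $y^{a_0}$ now bounds $\int N_{T'}$ independently of $T'$. Hence the increasing limit $N_\infty$ of $N_{T'}$ is integrable. Since $N\le N_\infty$, this proves (i).

For (ii), write $X(t)$ and $Y(t)$ for the curves with $y=y_0$. As $N_\infty$ is integrable and integer valued, there is $\lambda>\max\{X(T),0\}$ with $N_\infty(\lambda)=0$. Consider a maximal time interval on which $X(t)>\lambda$. At its left endpoint $X=\lambda$, so $u_x(\lambda,t)<0$. This sign persists throughout the interval: the curve $Y$ cannot reach $\lambda$ while $u_x(\lambda,t)\le0$, and $u_x(\lambda,t)$ cannot vanish while $Y<\lambda<X$.

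The maximum principle for $u_x$ now gives $u_x<0$ for $\lambda\le x\le X(t)$. Every point with $u>\gamma+z_0$ lies to the left of $X(t)$, so (ii) holds for large positive $x$. The argument for negative $x$ is symmetric. □

### 3.3 From Blocking to Convergence

**Proposition 1** (A Nonconstant Profile Is the Limit). *Let $(\gamma,\gamma+z_0]$ be a blocking band, and let $\varphi\in\omega(u)$ be nonconstant with $\sup\varphi>\gamma+z_0$. Then $\varphi$ is a ground state and $\omega(u)=\{\varphi\}$. Moreover, the maximum point of $u(\cdot,t)$ is eventually unique and satisfies (4).*

*Proof.* Part (ii) of Theorem 3 rules out a standing wave, so $\varphi$ is a ground state by Lemma 3. Let $b=\varphi(x_0)$ be its maximum, so that $f(b)>0$. Choose $\epsilon>0$ such that $f>0$ on $[b-\epsilon,b+\epsilon]$ and $b-\epsilon>\max\{\inf\varphi,\gamma+z_0\}$.

Suppose that some $\tilde\varphi\in\omega(u)$ has a critical value $H\in[b-\epsilon,b+\epsilon]$. If $H<b$, then $F(\inf\varphi)=F(b)>F(H)$, which contradicts Lemma 3 for $\tilde\varphi$. If $H>b$, then $F<F(H)$ on $[0,H)$, so $\tilde\varphi$ reaches zero with nonzero slope, which is also impossible. Hence $H=b$ and $\tilde\varphi$ is a translate of $\varphi$.

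Take $\lambda_1<x_0<\lambda_2$ with $N(\lambda_1)$ and $N(\lambda_2)$ finite. Consider the critical points of $u(\cdot,t)$ in $[\lambda_1,\lambda_2]$ at which $|u-b|\le\epsilon$. For large $t$, none is an endpoint. By compactness and the previous paragraph, each one satisfies $|u-b|<\epsilon$ and $u_{xx}<0$. Their number is therefore constant for large $t$. It is positive because $\varphi\in\omega(u)$.

So every element of $\omega(u)$ is a translate of $\varphi$ centered in $[\lambda_1,\lambda_2]$. By part (i) of Theorem 3, we can take $\lambda_1$ and $\lambda_2$ arbitrarily close to $x_0$. Thus $\omega(u)=\{\varphi\}$.

By part (ii), all maximum points eventually lie in $[-R,R]$. Convergence in $C^2_{loc}$ shows that there is only one, and that it is a $C^1$ function of time. After increasing $T$, the area formula gives $\int_T^\infty|\xi'|\le\int N<\infty$. □

## 4 The Case of Zeros of Finite Order

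In this section all record zeros have finite order, and $\varphi\in\omega(u)$ is nonconstant. Our goal is to find a blocking band. With $E$ as in Lemma 3, set

$$G=E-F,\qquad b=\sup\{s:\ G\ge0\text{ on }[0,s]\},\qquad \gamma=\min\{s\ge0:\ G(s)=0\}.$$

Then $\gamma\le\inf\varphi<\sup\varphi\le b<\infty$. The zeros of $G$ in $[0,b)$ are record zeros, so there are finitely many. Near each of them, $G$ is comparable to the distance raised to the exponent in (3). From now on $m$ denotes the exponent at $\gamma$. For some $\kappa>0$,

$$f(\gamma+z)\sim-\kappa z^{m-1},\qquad G(\gamma+z)\sim\kappa z^m/m\qquad\text{as }z\downarrow0. \tag{9}$$

Either $f(b)>0$, or $b$ is a record zero with $f>0$ immediately to its right. In both cases there are $j\ge1$ and $\epsilon_0>0$ such that

$$-G(b+h)\asymp h^j,\qquad f(b+h)\asymp h^{j-1},\qquad |f'(b+h)|\le Ch^{j-2}\qquad(0<h\le\epsilon_0). \tag{10}$$

Here and below, $c$, $C$ and the constants implicit in $\asymp$ are positive and depend only on $f$ and $E$.

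### 4.1 On the Phase Plane

For a solution $U$ of (1a), define

$$\sigma_U=\tfrac12U_x^2-G(U).$$

For a function $B(s,t)$, define

$$Q[B]=B_t-2(B+G)B_{ss}+B_s^2-fB_s .$$

**Lemma 6** (Touching Principle). *Suppose that $\sigma_U\le B(U,t)$ near $(x_*,t_*)$ for $t\le t_*$, with equality at $(x_*,t_*)$, and that $U_x(x_*,t_*)\ne0$. Let $s_*=U(x_*,t_*)$. Then $B_s(\cdot,t_*)$ cannot have a downward jump at $s_*$. If $B$ is $C^{2,1}$ near $(s_*,t_*)$, then $Q[B](s_*,t_*)\le0$.*

*Proof.* Locally we can write $\sigma_U=S(U,t)$. Then $S_s=U_t$ and $U_{xt}=S_{ss}U_x$. Differentiating in time, we find

$$S_t+S_s^2=U_x^2S_{ss}+fS_s,$$

which says that $Q[S]=0$. The $C^{2,1}$ function $S$ touches $B$ from below, and this excludes a downward jump of $B_s$. If $B$ is $C^{2,1}$, then at the contact point $S=B$, $S_s=B_s$, $S_{ss}\le B_{ss}$ and $S_t\ge B_t$. Hence $Q[B]\le Q[S]=0$. □

This principle gives no information at critical points of $U$. There we use the fact that $u$ cannot contain a bump that is too large. Call a height $H>b$ *supercritical* if $f(H)>0$ and $F<F(H)$ on $[0,H)$. All $H\in(b,b+\epsilon_0]$ are supercritical. For a supercritical $H$, the even steady state $\psi_H$ with $\psi_H(0)=H$ decreases to zero at a finite point $\ell_H$.

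**Lemma 7** (No Supercritical Bumps). *There are no $x_0$, $t$ and supercritical $H$ such that $u(x_0+\cdot,t)\ge\psi_H$ on $[-\ell_H,\ell_H]$.*

*Proof.* By comparison, the inequality would hold at all later times. This would give $\varphi(x_0)\ge H>b$. □

Let $\Omega$ be the set of all limits of $u(x_n+\cdot,t_n+\cdot)$, where $x_n\in\mathbb R$ and $t_n\to\infty$. It consists of nonnegative entire solutions. It is compact in $C^{2,1}_{loc}$ and invariant under translations in $x$ and $t$.

**Lemma 8** (Bounds in the Limit). *Every $U\in\Omega$ satisfies $U\le b$ and $\sigma_U\le0$.*

*Proof.* Let $M$ and $\Sigma$ be the maxima over $\Omega$ of $U(0,0)$ and $\sigma_U(0,0)$, and let $\Gamma=\max_{[0,M]}(-G)$.

We first show that $\Sigma\le\Gamma$. Otherwise, put $\epsilon=(\Sigma-\Gamma)/2$. For $\Lambda>0$, let $\Sigma'$ be the maximum of $\sigma_U+\epsilon e^{-\Lambda U}$ at $(0,0)$ over $U\in\Omega$. At a maximizer $\sigma_U\ge\Sigma-\epsilon$, and so $U_x^2\ge2\epsilon$. There the function $B=\Sigma'-\epsilon e^{-\Lambda s}$ satisfies

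$$Q[B]\ge\epsilon\Lambda e^{-\Lambda U}\big(2\epsilon\Lambda-f(U)\big).$$

This is positive for large $\Lambda$, contrary to Lemma 6.

It remains to show that $M\le b$, since then $\Gamma\le0$. Suppose that $M>b$, and let $H$ be the smallest maximizer of $F$ on $[0,M]$. Then $H>b$ and $f(H)\ge0$. Since $u(\cdot,t)$ takes all values between zero and its maximum, there is $U\in\Omega$ with $U(0,0)=H$. The inequality $\Sigma\le\Gamma$ gives

$$U_x^2\le2\big(F(H)-F(U)\big).$$

If $f(H)=0$, then $|U_x|\le C|U-H|$, so $U(\cdot,0)\equiv H$. In that case $U(\cdot,0)>\psi_{H'}$ for $H'$ slightly above $b$. If $f(H)>0$, then $H$ is supercritical, and integrating the inequality gives $U(\cdot,0)\ge\psi_H$ on $[-\ell_H,\ell_H]$. By the strong maximum principle, $U(\cdot,1)>\psi_H$ on this closed interval. In both cases the strict inequality passes to a translate of $u$, contrary to Lemma 7. □

### 4.2 Construction of a Barrier

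We now make Lemma 8 quantitative. Fix $k\ge3$ at least as large as $j$ and as the exponents at all zeros of $G$ in $[0,b)$. Define

$$\beta(t)=t^{-1-1/k},\qquad P_0(s,t)=\sqrt{|G(s)|+\beta(t)},\qquad I(t)=\int_0^{b+\epsilon_0}\frac{ds}{P_0}.$$

Then $I\le C\beta^{1/k-1/2}$, and therefore

$$I(t)^2=o(t). \tag{11}$$

The barrier involves three constants, chosen in this order: a large $K_1$, a small $\theta\in(0,\frac12)$, and a large $K$. After they are fixed, we take $t\ge t_0$ with $t_0$ large. Let

$$V(s,t)=\frac Kt\int_s^{b+\epsilon_0}\frac{ds'}{P_0(s',t)}.$$

Since $0\le-\beta'\le4\beta/(3t)$, we have

$$0\le V\le \frac{KI}t,\qquad V_s=-\frac K{tP_0},\qquad -\frac Vt\le V_t\le0. \tag{12}$$

We define $B(\cdot,t)$ by solving, on both sides of $\gamma$,

$$B_s=VP,\qquad B(\gamma,t)=\beta(t),\qquad\text{where } P=\sqrt{2(B+G)}. \tag{13}$$

We stop at the first point $s_1=b+h>b$ at which $-G=(1-\theta)B$. Beyond it we continue linearly:

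$$B(s,t)=\delta-r\,(s-s_1),\qquad\text{where }\ \delta=B(s_1,t),\quad r=K_1h/t. \tag{14}$$

This second piece ends at the first point $\tau(t)>s_1$ at which $B+G=0$. We write $P=\sqrt{2(B+G)}$ on both pieces.

**Lemma 9** (Barrier). *For suitable $K_1$, $\theta$, $K$ and $t_0$, the function $B$ is well defined and continuous for $t\ge t_0$ and $0\le s\le\tau(t)$. The function $\tau$ is continuous, and the following hold.*

(a) *$P>0$ on $[0,\tau)$, and $B_s$ has a downward jump at $s_1$.*

(b) *$Q[B]>0$ for $s\ne s_1$.*

(c) *Let $v\in C^1(\mathbb R)$ satisfy $0\le v\le\tau(t)=v(0)$ and $|v'|\le P(v,t)$. Then $v\ge\psi_H$ on $[-\ell_H,\ell_H]$ for some supercritical $H$.*

*Proof.* There are four steps. We first estimate the lower piece, then verify (b) on each piece, and finally prove (c).

*Step 1 (The Lower Piece):* If $\gamma>0$, then $G\asymp(\gamma-s)^m$ on $[0,\gamma]$. Hence $P_0(s')\le CP_0(s)$ for $s\le s'\le\gamma$, and so $\gamma-s\le CP_0(s)I$. To the left of $\gamma$ we have $B\le\beta$ and $P\le\sqrt2P_0$, as long as the solution exists. Thus, by (11) and (12),

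$$\beta-B(s)=\int_s^\gamma VP\le \frac{CKI^2}{t}P_0(s)^2\le\tfrac12P_0(s)^2 .$$

It follows that $B$ exists on $[0,\gamma]$ and that $P\ge P_0$ there.

To the right of $\gamma$, the function $B$ is increasing in $s$, and it is $o(1)$ because $V=o(1)$. By (10), the point $s_1$ exists, $h\to0$, and $\delta\asymp h^j$. On $[\gamma,b]$ we have $G\ge0$ and $B\ge\beta$. On $[b,s_1]$ we have $P^2\ge2\theta B$ and $P_0^2\le2B$. Altogether,

$$P^2\ge\theta P_0^2,\qquad P^2\ge\theta\max\{B,\beta\}\qquad\text{on }[0,s_1]. \tag{15}$$

On $[b,s_1]$ both $P_0$ and $P$ are at most $\sqrt{2\delta}$. In particular $h\le\sqrt{2\delta}\,I$. By (11) and (12),

$$h^2/t=o(\delta),\qquad\text{and}\qquad B_s=o(\delta/h)\ \text{ on }[b,s_1]. \tag{16}$$

From (10) we also have

$$f\asymp\delta/h,\qquad |f'|\le C\delta/h^2,\qquad P_0\le C\sqrt\delta\qquad\text{on }[b+h/2,\,b+2h]. \tag{17}$$

*Step 2 (Supersolution below $s_1$):* Differentiating (13) in time gives $(B_t)_s=(V/P)B_t+V_tP$. Hence

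$$B_t(s)=e^{A(s)}\beta'+\int_\gamma^se^{A(s)-A(s')}V_tP\,ds',\qquad\text{where } A(s)=\int_\gamma^s\frac VP.$$

By (15), $|A|\le\theta^{-1/2}KI^2/t=o(1)$. For $s<\gamma$ the integral term is nonnegative. For $s>\gamma$ it lies between $-(1+o(1))(B-\beta)/t$ and $0$, by (12) and (13). Thus

$$B_t\ge-2\max\{B,\beta\}/t\ \text{ on }[0,s_1],\qquad B_t\le0\ \text{ on }[\gamma,s_1]. \tag{18}$$

Since $PP_s=B_s-f$, equation (13) gives $P^2B_{ss}=P^3V_s+B_s^2-fB_s$. Therefore

$$Q[B]=B_t+\frac{KP^3}{tP_0}\ge\big(K\theta^{3/2}-2\big)\frac{\max\{B,\beta\}}t,$$

which is positive for large $K$.

*Step 3 (Supersolution above $s_1$):* By (16) and (17), the point $s_1$ is a simple zero of $(1-\theta)B+G$, where $B$ is the solution of (13). So $h$ and $\delta$ are $C^1$ functions of $t$, and

$$(1-\theta)\delta'=f(s_1)h',\qquad \delta'=B_t+B_sh'=B_t+o(1)\,\delta'.$$

By (18), $|\delta'|\le3\delta/t$ and $|h'|\le Ch/t$.

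On the second piece, $B+G$ starts from the value $\theta\delta$ and has slope $-r-f\le-c\delta/h$. For small $\theta$ it therefore has a simple zero $\tau$, with

$$0<\tau-s_1\le C\theta h\le h/2. \tag{19}$$

The slope $B_s$ is positive to the left of $s_1$ and equals $-r$ to the right, so (a) holds. On $(s_1,\tau]$ we have

$$Q[B]=\delta'-r'(s-s_1)+rh'+r^2+fr\ \ge\ -\frac{3\delta}t-\frac{CK_1h^2}{t^2}+\frac{cK_1\delta}t .$$

We fix $K_1$ with $cK_1\ge4$. By (16), the right side is positive for large $t$. This proves (b).

*Step 4 (The Profile Is Supercritical):* Fix $t$, and define a decreasing function $W$ by

$$x=\int_{W(x)}^\tau\frac{ds}{P(s,t)},$$

up to the point at which $W$ vanishes. For $v$ as in (c), the function $x\mapsto\int_{v(x)}^\tau ds/P$ is $1$-Lipschitz and vanishes at $0$. Hence $v(x)\ge W(|x|)$, and it suffices to place some $\psi_H$ below $W$.

Define $H$ near $b$ by $-G(H)=\delta-rh$. By (16), $rh=o(\delta)$, so $H>s_1$ and $H$ is supercritical. By (19), $-G(\tau)=B(\tau)\ge\delta-rh/2$. Together with (17), this gives

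$$\tau-H\ge c\,rh^2/\delta. \tag{20}$$

Let $s_0=s_1-\theta h$, and let $x_0>0$ be the point at which $\psi_H=s_0$. On $[0,x_0]$ we have $\psi_H''\le-c\delta/h$. Since $H-s_0\le C\theta h$, it follows that

$$x_0^2\le C\theta h^2/\delta. \tag{21}$$

We claim that $d=W-\psi_H$ is positive on $[0,x_0]$. The function $W$ is $C^1$ and piecewise $C^2$, with $W'(0)=0$ and

$$W''=B_s(W)-f(W)\ge-r-f(W).$$

Suppose that $d$ has a first zero $x_1\le x_0$, and let $d_*$ be the maximum of $d$ on $[0,x_1]$. It is attained at a point where $d'=0$. By (20), $r\le C\delta d_*/h^2$. By (17), it follows that $d''\ge-C\delta d_*/h^2$ on $[0,x_1]$. Taylor's formula and (21) give

$$0=d(x_1)\ge(1-C\theta)\,d_*.$$

This is false once $\theta$ is fixed small enough, which proves the claim.

It remains to consider the levels below $s_0$. On $[s_0,s_1]$ we have $B\ge\delta/2$ by (16), so $P\ge\sqrt{\theta\delta}$. On the same interval $V\ge cKh/(t\sqrt\delta)$, by (17). Hence, for large $K$,

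$$\delta-B(s_0)\ge cK\theta^{3/2}h^2/t\ge rh .$$

Thus $B\le\delta-rh$ on $[0,s_0]$. Since $\psi_H'^2=2(\delta-rh+G(\psi_H))$, the function $W$ is no steeper than $\psi_H$ at these levels. By the claim, it also reaches the level $s_0$ later. Therefore $W\ge\psi_H$ on $[0,\ell_H]$. □

### 4.3 The Gradient Estimate

**Proposition 2** (Gradient Estimate). *There is $T_0\in\mathbb R$ such that $\tilde u(x,t)=u(x,t+T_0)$ satisfies*

$$\tilde u<\tau(t),\qquad \sigma_{\tilde u}<B(\tilde u,t)\qquad\text{on }\mathbb R\times[t_0,\infty). \tag{22}$$

*Proof.* We first place the solution below the barrier by a sweeping argument, and then show that it stays there.

*Step 1 (Initial Ordering):* We claim that every $U\in\Omega$ satisfies $U<\tau(t_0)$ and $\sigma_U<B(U,t_0)$. Lemma 8 gives the first inequality, and it gives the second wherever $U\ge\gamma$.

For the lower levels, let $B^\chi$, with $\chi\in[0,1]$, be the solution of (13) on $[0,\gamma]$ at time $t_0$, with $V$ replaced by $\chi V$. Step 1 of the proof of Lemma 9 shows that $B^\chi$ exists and that $P^\chi=\sqrt{2(B^\chi+G)}$ is positive. For $\chi=0$ we have $\sigma_U\le0<B^0$.

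If the claim fails, then by compactness there is a first $\chi\in(0,1]$ for which some $U\in\Omega$ has $\sigma_U=B^\chi(U)$ at a point where $U\le\gamma$. At that point $U<\gamma$, because $B^\chi(\gamma)>0$. Also $U_x\ne0$, and hence $U>0$. Regarding $B^\chi$ as independent of time, we have

$$Q[B^\chi]=-\chi\,(P^\chi)^3V_s>0.$$

This contradicts Lemma 6 and proves the claim.

By the definition of $\Omega$, the same strict inequalities hold for $u(\cdot,t)$ on all of $\mathbb R$ when $t$ is large. So we can choose $T_0$ such that (22) holds at $t=t_0$.

*Step 2 (Invariance):* As $|x|\to\infty$ we have $\tilde u\to0$ and $\sigma_{\tilde u}\to-G(0)<B(0,t)$, locally uniformly in time. So if (22) fails, there is a first time and a finite point at which one of the inequalities becomes an equality.

If $\tilde u=\tau$ there, then part (c) of Lemma 9 contradicts Lemma 7. Otherwise $\tilde u<\tau$ and $\tilde u_x^2=P^2>0$ there. In that case parts (a) and (b) of Lemma 9 contradict Lemma 6. □

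### 4.4 Proof of Theorem 1

*Proof.* (Theorem 1) Suppose first that $\omega(u)$ consists of constants. By Lemma 3 they are record zeros, of which there are finitely many in the range of $u$. Since $\omega(u)$ is connected, it is a single point.

Otherwise, take a nonconstant $\varphi\in\omega(u)$ and use the notation of this section. By Proposition 1, it suffices to show that $(\gamma,\gamma+z_0]$ is a blocking band for small $z_0$.

Take $z_0$ so small that $\gamma+z_0<\sup\varphi$ and $f<0$ on $(\gamma,\gamma+z_0]$. The constant $\gamma+z_0$ is a supersolution, so $\max u(\cdot,t)>\gamma+z_0$ for all $t$. Condition (a) of Definition 2 follows from (9). Set

$$\nu=\frac1m\Big(1+\frac1{2k}\Big).$$

Then $\nu m>1$, and $\nu(m-2)<1$ because $k\ge m$. Thus (b) holds for some $a<m/2$.

To verify (c), let $s=\gamma+z$ with $0\le z\le z_0$. On this range $P$ is increasing in $s$. By (11) and (12), $V\le t^{-1/2}$ for large $t$. Hence $B\le\beta+t^{-1/2}zP$, which implies

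$$P\le\sqrt{2G+2\beta}+2t^{-1/2}z .$$

For $z\ge\frac12t^{-\nu}$, (9) gives

$$\frac\beta G\le Ct^{-1/(2k)},\qquad \frac{z^2}{tG}\le Ct^{\nu(m-2)-1},$$

and both bounds tend to zero. The factor $\frac12$ absorbs the time shift $T_0$, so Proposition 2 yields

$$u_x^2\le(2+o(1))\,G(u)\qquad\text{as }t\to\infty,\ \text{ uniformly for }\ t^{-\nu}\le u-\gamma\le z_0 .$$

Finally, $z|f(\gamma+z)|/(2G(\gamma+z))\to m/2>a$ as $z\downarrow0$, by (9). So (5) holds if $z_0$ is small enough. □

The proof of Corollary 1 is the usual instability argument, as in [5].

*Proof.* (Corollary 1) A ground state is determined up to translation by its level, and only finitely many levels can occur. It therefore suffices to show that two distinct solutions $u_1\le u_2$ cannot converge to translates of the same ground state.

Suppose that they do. The two limits are ordered, so they are the same function $\varphi$. The difference $w=u_2-u_1$ is positive for $t>0$. It solves $w_t=w_{xx}+c(x,t)w$, where $c\to f'(\varphi)$ locally uniformly. The function $\varphi'\in L^2(\mathbb R)$ changes sign and lies in the kernel of $\partial_{xx}+f'(\varphi)$, so the top of the spectrum of this operator is positive. Its principal Dirichlet eigenvalue on a large interval is then positive as well. By comparison, $w$ grows exponentially, which contradicts boundedness. □

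## 5 The Linearly Stable Case

When $f'(0)<0$ we place the band at zero. There a gradient bound with any constant is enough.

*Proof.* (Theorem 2) Let $\Phi(s)=s-s^{1+\alpha}$. Choose $z_0,\mu>0$ such that $f'\le-\mu$ and $\Phi(s)\ge s/2$ on $[0,z_0]$. If $\max u(\cdot,t)\le z_0$ at some time, then $u\to0$ uniformly. We may therefore assume that this never happens.

The functions $v=\pm u_x-A\Phi(u)$ satisfy

$$v_t-v_{xx}=f'(u)\,v+A\,(f'\Phi-\Phi'f)(u)+A\,\Phi''(u)\,u_x^2 .$$

On $(0,z_0]$ we have $|f'\Phi-\Phi'f|\le Cs^{1+\alpha}$ and $\Phi''\le-\alpha s^{\alpha-1}$. Where $v>0$ and $u\le z_0$, we also have $u_x^2\ge A^2u^2/4$. Thus, for large $A$,

$$v_t-v_{xx}\le-\mu v\qquad\text{on }\{v>0,\ u<z_0\}.$$

Increasing $A$ if necessary, we have $v<0$ where $u=z_0$ and $t\ge1$. Moreover, $v\to0$ as $|x|\to\infty$. The maximum principle gives a constant $C'$ such that

$$|u_x|\le Au+C'e^{-\mu t}\qquad\text{where }u\le z_0,\ t\ge1 .$$

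Hence $(0,z_0]$ is a blocking band, with $m=2$, $\nu=1$ and $a=\mu/(A+1)^2$.

A nonconstant $\varphi\in\omega(u)$ satisfies $f(\sup\varphi)\ge0$, and so $\sup\varphi>z_0$. In that case Proposition 1 finishes the proof.

Otherwise $\omega(u)$ is an interval $[c_1,c_2]$ of constants, all of which are zeros of $f$. By part (ii) of Theorem 3, the maximum of $u(\cdot,t)$ is attained in $[-R,R]$ for large $t$. If $c_1<c_2$, it follows that $u\le(c_1+c_2)/2$ on $\mathbb R$ at some time. By comparison this holds at all later times, which contradicts $c_2\in\omega(u)$. □

## 6 Discussion

We have shown that the compact support assumption in the theorem of Du and Matano can be dropped for every analytic nonlinearity, and for every $C^{1,\alpha}$ nonlinearity with $f'(0)<0$. The tails of the datum may still move the outgoing fronts by unbounded amounts, and differently on the two sides. Nevertheless, the center of a limiting ground state travels only a finite distance.

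The position of the band explains why the behavior of the fronts plays no role. In Theorem 1 the band lies just above the lowest level $\gamma$ at which $F$ reaches the value $E$. When $\gamma>0$, zeros of the reflected differences may enter freely at the lower levels, and we never need to count them there. The sharp constant in the gradient bound matters for the following reason. Condition (b) of Definition 2 can be met exactly when $a>m/2-2$, while the steady states themselves allow no value beyond $m/2$.

Our results do not cover nonlinearities with $f'(0)\ge0$ that have a record zero violating (3), such as a flat one. They also require slightly more regularity of $f$ than [5, 10, 11]. Finally, they concern locally uniform convergence. Beyond part (ii) of Theorem 3, they do not describe the global shape of the solution, which is known for generic $f$ from [11].

## A Proof of Lemma 4

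Let $\zeta$ solve $\zeta'=f(\zeta)$ with $\zeta(1)=\gamma+z_0$. By (a) in Definition 2, $\zeta-\gamma$ decays exponentially if $m=2$, and is $O(t^{-1/(m-2)})$ if $m>2$. By (b), in both cases

$$\zeta(t)-\gamma=o(t^{-\nu}). \tag{23}$$

We apply Lemma 1 to $u_x$, on a small interval around a peak $(x_*,t_*)$ that contains no other zero of $u_x(\cdot,t_*)$. Shortly after $t_*$ there is at most one zero in this interval. Thus continuous curves of peaks cannot split as time increases.

Shortly before $t_*$ the zeros in the interval are simple, and they lie on $C^1$ curves that tend to $x_*$. One of these curves consists of peaks. This is clear if $u_{xx}(x_*,t_*)<0$. Otherwise the zero is multiple, so there are at least two curves, and the signs of $u_{xx}$ on them alternate. Along a $C^1$ curve of peaks, the value $M(t)$ of $u$ satisfies $M'\le f(M)$.

Now take a peak with $t_*>1$ and $u\ge\zeta(t_*)$, and extend it backward in this way to a maximal continuous curve of peaks in $\{t\ge1\}$. The inequality $M'\le f(M)$ holds outside a countable set of times. By comparison, $M\ge\zeta$ along the curve, so the curve stays in a bounded region. At the left end of its time interval, its limit points form a connected set of zeros of $u_x$. This set is a single point, which is again a peak. By maximality, the curve reaches $t=1$. It starts at one of the finitely many critical points of $u(\cdot,1)$ at which $u\ge\gamma+z_0$.

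Since curves of peaks do not split, all peaks with $t\ge1$ and $u\ge\zeta(t)$ lie on finitely many curves. By (23), these include all peaks with $u-\gamma\ge t^{-\nu}$ when $t$ is large. Consider one of the curves that exists for all time. Either $M>\gamma+z_0$ along all of it, or $M(t_1)\le\gamma+z_0$ at some time $t_1$. In the second case, (23) gives

$$M(t)\le\zeta(t-t_1+1)<\gamma+t^{-\nu}\qquad\text{for all large }t.$$

In both cases the curve eventually avoids the range $t^{-\nu}\le u-\gamma\le z_0$. □

## References

[1] S. Angenent, The zero set of a solution of a parabolic equation, *J. Reine Angew. Math.* 390 (1988).

[2] J. Busca, M. A. Jendoubi and P. Poláčik, Convergence to equilibrium for semilinear parabolic problems in $\mathbb R^N$, *Comm. Partial Differential Equations* 27 (2002).

[3] X.-Y. Chen and H. Matano, Convergence, asymptotic periodicity, and finite-point blow-up in one-dimensional semilinear heat equations, *J. Differential Equations* 78 (1989).

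[4] P. Collet and J.-P. Eckmann, Space-time behaviour in problems of hydrodynamic type: a case study, *Nonlinearity* 5 (1992).

[5] Y. Du and H. Matano, Convergence and sharp thresholds for propagation in nonlinear diffusion problems, *J. Eur. Math. Soc.* 12 (2010).

[6] E. Feireisl, On the long time behaviour of solutions to nonlinear diffusion equations on $\mathbb R^n$, *NoDEA* 4 (1997).

[7] P. C. Fife and J. B. McLeod, A phase plane discussion of convergence to travelling fronts for nonlinear diffusion, *Arch. Rational Mech. Anal.* 75 (1981).

[8] J. Földes and P. Poláčik, Convergence to a steady state for asymptotically autonomous semilinear heat equations on $\mathbb R^N$, *J. Differential Equations* 251 (2011).

[9] H. Matano, Convergence of solutions of one-dimensional semilinear parabolic equations, *J. Math. Kyoto Univ.* 18 (1978).

[10] H. Matano and P. Poláčik, Dynamics of nonnegative solutions of one-dimensional reaction-diffusion equations with localized initial data. Part I: A general quasiconvergence theorem and its consequences, *Comm. Partial Differential Equations* 41 (2016).

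[11] H. Matano and P. Poláčik, Dynamics of nonnegative solutions of one-dimensional reaction-diffusion equations with localized initial data. Part II: Generic nonlinearities, *Comm. Partial Differential Equations* 45 (2020).

[12] L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, *Comm. Pure Appl. Math.* 38 (1985).

[13] A. Pauthier and P. Poláčik, Large-time behavior of solutions of parabolic equations on the real line with convergent initial data, *Nonlinearity* 31 (2018); arXiv:1711.01499.

[14] P. Poláčik, Threshold behavior and non-quasiconvergent solutions with localized initial data for bistable reaction-diffusion equations, *J. Dynam. Differential Equations* 28 (2016).

[15] P. Poláčik, Convergence and quasiconvergence properties of solutions of parabolic equations on the real line: an overview, in *Patterns of Dynamics*, Springer, 2017.

[16] P. Poláčik, Propagating terraces and the dynamics of front-like solutions of reaction-diffusion equations on $\mathbb R$, *Mem. Amer. Math. Soc.* 264 (2020).

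[17] P. Poláčik, Large-time behavior of bounded radial solutions of parabolic equations on $\mathbb R^N$: Part II, convergence for initial data with a linearly stable limit at infinity, available from the author's web page.

[18] T. I. Zelenyak, Stabilization of solutions of boundary value problems for a second order parabolic equation with one space variable, *Differential Equations* 4 (1968).
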